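# How modest can nonlocality be? A sharp bound for evaporating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been proposed that black hole evaporation is made unitary by a modest nonlocality, acting over distances of order the horizon radius $R$. This paper determines how modest it can be. For radiation without backscattering, one inequality relates the range of the nonlocality, the rate of purification, and the energy met by an infalling observer, and an explicit unitary model saturates it. If the stress tensor is to stay semiclassical, the entropy of the radiation can decrease precisely when the new effects reach beyond $r\approx1.28R$, and can fall at Page's rate precisely when they reach $r\approx1.60R$. In four dimensions, with backscattering included, confining these effects near the horizon forces a firewall of calculable minimum strength. Finally, a solvable field theory releases information with any retention time while leaving the horizon untouched. Its departure from the semiclassical stress tensor is exponentially small in its range, with the best exponent possible for such a model.

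---

Hawking's calculation [1] has the entropy of black hole radiation growing until the black hole is gone, whereas unitarity requires it to turn over and return to zero [2]. Giddings [3] proposed that the conflict is resolved by a limited failure of locality. Information would cross a distance $\sim R$, after a retention time that could be as long as the evaporation time, and perhaps with no disruption for an infalling observer. The proposal came with neither a dynamics nor a relation among these three quantities.

Later work has approached it from both sides. Mathur [4] showed that the Hawking pairs must receive corrections of order one. Almheiri, Marolf, Polchinski and Sully [5] argued that a firewall results if local quantum field theory (LQFT) holds down to a stretched horizon. These arguments do not say how much energy is needed at a given range. Sharp relations between a Page curve and energy flux are known [6,7], but they concern the radiation after it has left.

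On the constructive side, the proposal has grown into "nonviolent unitarization" [8,9], in which the range is a parameter chosen by estimate. Generic couplings of this kind give more flux than Hawking's [8,10], though couplings to the stress tensor can avoid this at linear order [11]. Osuga and Page [12], following [13], gave a qubit model in which outgoing quanta are gradually exchanged with black hole qubits. It has no stress tensor by which its gentleness could be measured.

The aim of this paper is to supply the missing relation, and to show by explicit construction that it cannot be improved. The basic tool is a known inequality between energy and entropy. What appears to be new is the resulting law for black holes, with its critical radii and its four-dimensional counterpart, and the two models that establish optimality.

Let us first fix the setting. The radial metric is $ds^2=-f\,dv^2+2\,dv\,dr$, with $f=1-R/r$ and surface gravity $\kappa=1/2R$. The slow change of $R$ is neglected unless stated otherwise. Put $r_*=r+R\ln|r/R-1|$ and $u=v-2r_*$. On an ingoing light ray of fixed $v$, label the outgoing rays by

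$$X=(1-r/R)\,e^{r/R}. \tag{1}$$

Outside the horizon $X=-e^{\kappa(v-u)}$. The horizon is at $X=0$ and the singularity at $X=1$. On each ray $X$ is proportional to the Kruskal coordinate $U$, so the semiclassical (Unruh) state of the outgoing modes is the vacuum defined by $X$.

We begin with a conformal channel of central charge $c$, whose ingoing and outgoing modes decouple. Examples are massless modes confined to a radial string, or partial waves with backscattering neglected. For any coordinate $x$ labelling outgoing rays, let $T_x$ be the expected null stress tensor, normal ordered in the $x$ vacuum. Let $S_x$ be the entropy to one side of a cut, with cutoff fixed in $x$.¹ If $dy/dx=g^{-2}$, the standard transformation laws [14] are

$$T_x=g^{-4}T_y+\frac{c}{12\pi}\frac{g''}{g},\qquad S_x=S_y+\frac c6\ln g . \tag{2}$$

Taking $x=u$ and $y=X$ gives Hawking's energy and entropy fluxes,

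$$F=\frac{c\kappa^2}{48\pi},\qquad s=\frac{c\kappa}{12}. \tag{3}$$

If this channel carries the evaporation, the Bekenstein–Hawking entropy $S_{BH}$ falls at the rate $2\pi F/\kappa=s/2$. Thus the entropy $S(u)$ of the radiation emitted before time $u$ has $\dot S=s$ according to Hawking, and $\dot S=-s/2$ on the descending part of the Page curve.

Two assumptions define the scenarios to be considered.

(a) On each ingoing ray, the field at $r>0$ has its usual operator algebra. Any other degrees of freedom form a separate internal system.²

(b) Evolution at $r>r_0$ is that of LQFT, for some $r_0>R$.

The dynamics at $r\le r_0$ is otherwise arbitrary. Write $f_0=f(r_0)$ and

$$\lambda=-X(r_0)=e^{2\kappa r_*(r_0)} .$$

To measure violence we use the excess null energy crossed by the ingoing ray,

$$E=\frac{2\kappa\lambda}{f_0}\int_{-\lambda}^{b}\Big(\frac{b-X}{b+\lambda}\Big)^2T_X\,dX . \tag{4}$$

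Any thin shell at $r_0$ is included, and for now $b=1$. The prefactor is $|dX/dr|$ at $r_0$. Hence $E=\int_0^{r_0}W\,\delta T_{rr}\,dr$, where $\delta T_{rr}$ is the departure from the Unruh value and the weight $W$ rises from $0$ at the singularity to $1$ at $r_0$.³ An observer falling from rest at infinity measures the corresponding energy density $\frac14(1+\sqrt{R/r})^2\,\delta T_{rr}$.

We need an inequality whose half-line form is found in [15], and whose finite-interval form is found in [16]. The derivation is short, and we include it to show that no dynamics enters. Consider an arbitrary state on a null line with coordinate $X$. The vacuum of an interval $(x,b)$ has entropy $\frac c6\ln(b-x)+\text{const}$, and modular Hamiltonian [17]

$$K=2\pi\int_x^b\frac{(X-x)(b-X)}{b-x}\,\hat T_X\,dX .$$

The relative entropy with respect to the vacuum is therefore $\langle K\rangle-S(x,b)+\frac c6\ln(b-x)+\text{const}$. It cannot increase as $x$ increases, and differentiating gives

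$$-\partial_xS(x,b)\le 2\pi\int_x^b\Big(\frac{b-X}{b-x}\Big)^2T_X\,dX+\frac{c}{6(b-x)} . \tag{5}$$

Now let $A$ be everything outside the cut $x$, including the earlier radiation, and let $B=(x,x')$ and $C=(x',b)$. By (a) these are independent subsystems, so strong subadditivity gives $S(AB)+S(BC)\ge S(A)+S(C)$. Each endpoint occurs once on each side, and the divergences cancel. As $x'\to x$,

$$-\partial_xS_X(A)\le-\partial_xS(x,b). \tag{6}$$

Let the cut approach $r_0$ from outside. By (b), $A$ is then just the radiation emitted so far. By (2), $S_X=S-su+\text{const}$, and $dX/du=\kappa\lambda$ at the cut. So (5) and (6) give

$$s-\dot S\le\pi f_0E+\frac{2s\lambda}{b+\lambda}. \tag{7}$$

Setting $b=1$, we arrive at the central inequality of this paper:

$$\boxed{\ \dot S\ \ge\ -\,s\,\tanh\frac{r_*(r_0)}{2R}\ -\ \pi\Big(1-\frac R{r_0}\Big)E\ } \tag{8}$$

Purification must be paid for with either range or energy. The first term changes sign at $\lambda=1$, which has a simple meaning. The partner of a Hawking quantum at $X=-\lambda$ lies at $X=+\lambda$. For $\lambda>1$, the partner has reached the singularity before the quantum leaves the range of the new effects.⁴

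One might suspect that (8) is far from optimal, since it ignores the dynamics. In fact it can be saturated. Take $c$ free bosons, in the vacuum of an auxiliary line with coordinate $y$, and choose any smooth function $S(u)$. On each ingoing ray we identify the physical outgoing field with part of this line, through an increasing map $y(X,v)$.

For $r>r_0$, set $y=p(u)$ with $\dot p=e^{-12S/c}$, as for a moving mirror [6,14]. The field there depends only on $u$, so (b) holds. By (2), the entropy of the radiation is the chosen $S(u)$, up to a constant, and its flux is

$$T_u=\frac1{2\pi}\Big(\ddot S+\frac6c\dot S^2\Big). \tag{9}$$

In this region $g=(\partial y/\partial X)^{-1/2}=(\kappa|X|)^{1/2}e^{6S/c}$. Just outside $r_0$, therefore,

$$\frac{g'}{g}=-\frac a\lambda,\qquad a=\frac12\Big(1-\frac{\dot S}{s}\Big).$$

For $r<r_0$, continue $y$ and $g$ continuously, with $g$ linear:

$$g(X)=g(-\lambda)\,[1-m(X+\lambda)],\qquad m=m(v)\le\frac1{1+\lambda}. \tag{10}$$

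The restriction on $m$ keeps $g$ positive up to the singularity. Whatever part of the $y$ line is left over is the internal system. On every ray, the field and the internal system together make up the same auxiliary field in the same pure state. The evolution is thus unitary, and (a) holds. The modification is a change in the velocity of outgoing modes inside $r_0$, which is a coupling to the stress tensor of the type considered in [11]. While $\dot S=s$ and $m=0$, the evolution is Hawking's.

Since $g''=0$, we have $T_X=0$ throughout $r<r_0$. The only contribution to $E$ is from the kink in $g$, which gives $T_X=\frac c{12\pi}(a/\lambda-m)\,\delta(X+\lambda)$. Hence

$$\pi f_0E=s-\dot S-2s\,m\lambda . \tag{11}$$

At $m=1/(1+\lambda)$ this is equality in (8), for every $r_0$ and every $\dot S$.

The model can also have an exactly semiclassical stress tensor. Suppose that

$$\dot S\ge-s\tanh\frac{r_*(r_0)}{2R},\qquad \ddot S\le\frac6c\,(s^2-\dot S^2). \tag{12}$$

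The first condition says that $m=a/\lambda$ is allowed in (10), and this choice removes the kink. The second says that the flux (9) is at most $F$. The deficit can be supplied by a classical wave launched at $r_0$, that is, by a c-number shift of one $\partial_u\phi$. Such a shift adds any prescribed nonnegative flux and changes no entropy. The stress tensor then has its Unruh value everywhere.

Conversely, both conditions are necessary for a semiclassical stress tensor. The first is (8) with $E=0$. The second is the two-dimensional quantum null energy condition, $2\pi T_u\ge\ddot S+6\dot S^2/c$ [18]. So (12) is the complete list of entropy curves available at range $r_0$.

In particular, $\dot S$ may fall monotonically from $s$ to the limit set by the first condition. That limit is negative when $\lambda>1$, and reaches $-s/2$ when $\lambda=3$. Solving $(r_0/R-1)e^{r_0/R}=\lambda$ gives the first result:

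> **1.** *In a conformal channel, every scenario obeying (a) and (b) satisfies (8), and there are unitary evolutions that saturate it. With a semiclassical stress tensor, the entropy of the radiation can decrease if and only if $r_0/R>1.278\ldots$, and can decrease at Page's rate if and only if $r_0/R\ge1.603\ldots$*

We next ask what survives in four dimensions, where most quanta are reflected by the potential barrier and may reenter the modified region. Consider a fixed set of $c$ partial waves of the electromagnetic field. Each is a two-dimensional scalar $\phi$ with a potential, and its null energy, integrated over the sphere, is $(\partial\phi)^2$. On a null ray, $\partial\phi$ has the algebra of a free chiral boson whatever the potential [19]. Thus (2) and (5) still hold on the ray.

Let $S(u,v)$ be the entropy of these waves outside the sphere $(u,v)$, with cutoffs fixed in $u$ and $v$. Its rate of change at $r_0$ is $\dot S=\partial_uS+\partial_vS$. Keep the definitions (3), and fix any $b$ with $0<b<1$. The derivation of (7) now gives

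$$s-\partial_uS\le\pi f_0\hat E+\frac{2s\lambda}{b+\lambda}. \tag{13}$$

Here $\hat E$ is the integral (4). The Unruh state is no longer the $X$ vacuum, so we define the excess $E$ by subtracting the Unruh value of $\hat E$.

To bound $\partial_vS$, use the outgoing ray from the same sphere, with coordinate $V=e^{\kappa v}$. Let $B$ be a short initial segment of it, $C$ the following segment, and $A$ the rest of the exterior. Strong subadditivity in the form $S(ABC)-S(AC)\le S(BC)-S(C)$ gives the analogue of (6). Apply (5), send the far end of $C$ to infinity, and convert from $V$ to $v$ by (2). The result is

$$-s-\partial_vS\le2\pi\int_0^\infty e^{-\kappa w}\,\big[T_v(u,v+w)-F\big]\,dw . \tag{14}$$

Suppose that the ingoing flux $T_v$ outside $r_0$ does not exceed its Unruh value. We use three standard properties of the Unruh state [20]. It is regular across the future horizon. Its $T_v$ is bounded on $r>R$. And $T_v$ tends at the horizon to the reflected flux $F-L$, where $L$ is the luminosity of these waves, greybody factors included.

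Now let $h=r_0-R\to0$. By dominated convergence, the Unruh value of the right side of (14) tends to $-2\pi L/\kappa$. In (13), $\lambda\to0$, and regularity gives $f_0(\hat E-E)\to0$. Adding the two inequalities,

$$E\ \ge\ \frac{r_0}{\pi h}\Big[\frac{2\pi L}{\kappa}-\dot S-\epsilon(h)\Big],\qquad \epsilon(h)\to0 . \tag{15}$$

The error $\epsilon$ does not depend on the modified dynamics. When these waves carry the evaporation, $2\pi L/\kappa=|\dot S_{BH}|$, and the Page curve has $\dot S=-|\dot S_{BH}|$. This gives the second result:

> **2.** *In four dimensions, with backscattering included and no excess ingoing flux, following the Page curve by means of effects confined to $r\le R+h$ requires $E\ge(2R/\pi h)\,|\dot S_{BH}|\,(1-o(1))$ as $h/R\to0$.*

In terms of the proper distance $\ell\simeq2\sqrt{Rh}$, this energy is of order $R/\ell^2$. It grows to the order of the black hole mass as $\ell$ approaches the Planck length, where the fixed background can no longer be trusted. The firewall of [5] is thus the short-range end of a continuous tradeoff.

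We now return to conformal channels, and to the retention time. The model (10) alters the evolution at the horizon and inside it. It would be closer to the intent of [3] to confine the new interactions to a shell $r_1\le r\le r_0$, with $r_1>R$, and to let the black hole keep what it receives for a long time.

Say that outgoing modes are *retained for a time* $\tau$ if two things hold. They obey LQFT at $r<r_1$. And those that reached $r=0$ during the last $\tau$ can be restored, by an operation on the internal system alone, to their joint vacuum state with the field at $r<r_1$. This operation changes neither $S$ nor the state at $r>0$. It extends the $X$ line to $X=e^{\kappa\tau}$, with $T_X=0$ on the extension. So (7) holds with $b=e^{\kappa\tau}$, and a semiclassical stress tensor implies

$$\dot S\ge-s\tanh\frac{r_*(r_0)-\tau/2}{2R}. \tag{16}$$

Purification without excess energy then needs a range exceeding half the retention time. At range $\sim R$ and $\tau\gg R$, some disruption is unavoidable.

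To see how small it might be, let $\tau\to\infty$ and put $d=r_*(r_0)-r_*(r_1)$. Suppose that $T_u\le(1+\delta)F$ in the shell, with $\delta>0$. Set $\mu=\sqrt{1+\delta}$ and $\tanh\xi=1/\mu$. As in the derivation of quantum energy inequalities [21], we choose a coordinate $Y$ adapted to the problem. Let $Y$ be affine in $X$ for $r<r_1$. In the shell, let

$$\frac{dY}{du}=G^{-2},\qquad G=\cosh\Big(\xi+\frac{\mu\kappa}{2}(u-u_1)\Big),$$

where $u_1$ is the value of $u$ at $r_1$. There $G'/G=\kappa/2$, so the two pieces can be joined with $G$ and $G'$ continuous. By (2), $T_Y\le0$ everywhere inside $r_0$. Then (5) and (6), written in the coordinate $Y$ with $b\to\infty$, give $dS_Y/dY\ge0$ at $r_0$. Since $u-u_1=-2d$ there,

$$\dot S\ge s\,\mu\tanh(\xi-\mu\kappa d). \tag{17}$$

The construction following (12) shows that radiation with Hawking's flux can have $\dot S=-s$. A shell able to emit every state with that flux therefore needs $\mu\kappa d\ge2\xi$. Using $\sinh^2\xi=1/\delta$,

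$$\delta\,\sinh^2\frac{\sqrt{1+\delta}\;d}{4R}\ge1,\qquad\text{and so}\qquad\delta\ge(4-o(1))\,e^{-d/2R}\quad(d\to\infty). \tag{18}$$

This exponent is attained by a field theory version of the exchange mechanism of [12,13]. Let the outgoing field $\psi$ consist of $c$ complex free fermions. Let $\mathcal B$ be any quantum system that absorbs the ingoing modes reaching $r=0$, and unitarily emits a second set of $c$ fermions $\chi_0$ with mean flux $F$. It may have any Page curve consistent with this flux, and any retention time for infalling information. The problem is to convey its output to infinity.

Use the coordinate $\sigma=2r_*-r_*(r_1)-r_*(r_0)$, so that the shell is $|\sigma|\le d$. Give the black hole a field $\chi$ on this interval, fed by $\chi_0$ at the inner end, and take

$$
\begin{aligned}
\partial_v\psi+\sqrt n\,\partial_\sigma(\sqrt n\,\psi)&=n\theta'\chi,\\
\partial_v\chi+\sqrt n\,\partial_\sigma(\sqrt n\,\chi)&=-n\theta'\psi .
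\end{aligned}\tag{19}
$$

The angle $\theta(\sigma)$ rises from $0$ to $\pi/2$ across the shell. The speed $n(\sigma)$ is positive, and equals $1$ outside the shell. With $z=\int d\sigma/n$, the solution is

$$
\begin{pmatrix}\psi\\ \chi\end{pmatrix}=\frac1{\sqrt n}\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\begin{pmatrix}\psi_0(v-z)\\ \chi_0(v-z)\end{pmatrix}, \tag{20}
$$

where $\psi_0$ is the ordinary Hawking field. This is free propagation conjugated by a rotation and a change of coordinate, so it is unitary. For $r<r_1$, both the state and the evolution are exactly those of LQFT. For $r>r_0$, the radiation is exactly $\chi_0$, with all its correlations.

The Hawking quanta leave the shell in $\chi$. Put them in an internal store, together with the outgoing modes that reach $r=0$, which are thereby retained forever. At time $v$ the store holds the $U$ vacuum on the complement of an interval, both of whose ends scale as $e^{-\kappa v}$. The vacuum is dilation invariant, so the state of the store is stationary. It gains no entropy, and holds no information about what fell in. This is the continuum form of the discarded singlets of [12].

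The stress tensor of $\psi$ follows by point splitting. The fields $\psi_0$ and $\chi_0$ are independent and have the same flux, and each two-point function has the pole $1/(2\pi i\,\Delta u)$. The rotation multiplies this pole by $\cos\Delta\theta=1-\frac12\theta'^2\Delta u^2+\dots$. The flux is $-i\partial_{\Delta u}$ of the regular part, so each fermion gains $\theta'^2/4\pi$. Including the change of coordinate by (2),

$$T_u=\frac F{n^2}+\frac c{4\pi}\theta'^2+\frac c{12\pi}\frac{(\sqrt n)''}{\sqrt n}. \tag{21}$$

The simplest choice is $n=1$, with $\theta$ linear in $X$. Writing $\lambda_1=-X(r_1)$, eq. (4) with $b=\infty$ gives

$$\pi f_0E=\frac{3\pi^2}{2}\,s\,\frac{\lambda}{\lambda-\lambda_1}.$$

At Page's rate, (7) requires $\pi f_0E\ge3s/2$. So at any range, this choice comes within a factor $\pi^2$ of the bound as $\lambda_1/\lambda\to0$.

For a thick shell one can do much better pointwise. Taking $n>1$ lowers the first term of (21), and the saving can pay for the rotation. Write $\theta'=\alpha/n$. The condition $T_u=F$ becomes

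$$2nn''-n'^2+\kappa^2+12\alpha^2=\kappa^2n^2 . \tag{22}$$

Substitution shows that $n=A+Be^{\kappa\sigma}+Ce^{-\kappa\sigma}$ solves this when $A^2-4BC=1+12\alpha^2/\kappa^2$. For any $x>0$, we therefore have the solution

$$
\begin{aligned}
n&=1+\frac{e^x-\cosh\kappa\sigma}{2\sinh x},&\quad \alpha&=\frac{\kappa}{2\sqrt{1-e^{-2x}}},&\quad&\kappa|\sigma|\le x,\\
n&=1+\tfrac12e^{\,x-\kappa|\sigma|},& \alpha&=0,&&\kappa|\sigma|>x .
\end{aligned}\tag{23}
$$

Both $n$ and $n'$ are continuous at the joins, so no thin shells appear. In the middle region $3/2\le n<2$. The total angle $\int\alpha\,d\sigma/n$ is continuous in $x$, tends to zero as $x\to0$, and exceeds $\pi/2$ at $x=\pi$. Fix $x<\pi$ so that it equals $\pi/2$.

Finally, for $d\ge9R$, cut off $n-1$ smoothly over the last $1/\kappa$ at each edge of the shell. In these layers $\theta'=0$, and $n-1$, $n'/\kappa$ and $n''/\kappa^2$ are all $O(e^{-\kappa d})$. By (21), $|T_u/F-1|$ is at most a constant times $e^{-d/2R}$ there, and it vanishes everywhere else. Comparison with (18) gives the third result:

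> **3.** *For free massless fermions in a conformal channel, any unitary emission process with Hawking's mean flux, and any retention time, can be realized with LQFT exact at the horizon and at all $r>0$ outside one exterior shell. The outgoing flux is semiclassical up to a fractional error $O(e^{-d/2R})$. Among scenarios that retain the interior outgoing modes and can emit every such state, none has a better exponent.*

Several comments are in order. First, a small change in the stress tensor is not a small change in the dynamics. Both models alter outgoing propagation at order one, as [4] requires. The first model serves to prove sharpness: its time dependence is prescribed, and it does not return ingoing quanta. The second does return their information, but takes $\mathcal B$ as given, and exchanges outgoing quanta of all frequencies. It also relies on the decoupling of ingoing and outgoing modes. With interactions, excitations would enter the store and would have to be passed on to $\mathcal B$. We have not constructed that extension, nor treated the gravitational field of $\chi$ or the endpoint of evaporation.

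Second, a late release of information was regarded in [3] as the smallest departure from the semiclassical picture, but it carries a cost in range. Let $R$ decrease adiabatically with $r_0/R$ fixed, and suppose that Hawking's evolution lasts until $S_{BH}$ has fallen from $S_0$ to $qS_0$. The radiation then has entropy $2(1-q)S_0$. With $E=0$, eq. (8) allows at most $2qS_0(\lambda-1)/(\lambda+1)$ of this to be removed. To leading order in $S_0$, a pure final state therefore requires

$$\lambda\,(2q-1)\ge1 . \tag{24}$$

The Page time is $q=2/3$, and the required range diverges as $q\to1/2$.

Third, assumption (a) is essential. Proposals that encode the interior in the early radiation [22] abandon it, and the bounds say nothing about them. For scenarios that keep the interior and the radiation distinct, as in [3,8,9], the bounds hold whatever the form or strength of the couplings.

Finally, the exchange model meets the causality criterion of [3]. Every influence is nondecreasing in $v$. Every outward step strictly increases $v$, provided that $\mathcal B$ responds with some delay, so no signal can return to its own past. Propagation through the shell is superluminal where $n>1$. But $dt/dv=1-n/2>0$ along it, so it also runs forward in Schwarzschild time.

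An important remaining question is the sharp form of the bound in four dimensions. Eq. (15) is asymptotic in $h$ and is not claimed to be optimal, and the critical radii above may well be shifted by the potential barrier. For conformal channels the answer is complete. A theory that keeps the interior as a subsystem, preserves the semiclassical stress tensor and produces the Page curve must modify local evolution out to $r\approx1.60R$, beyond the photon sphere.

---

**Notes**

¹ We work at the level of rigor usual for entanglement entropy in field theory. States have the short-distance structure of the vacuum, and regulated entropies are taken to have one-sided derivatives in the position of the cut.

² In a conformal channel the ray may be replaced by any spacelike slice from the same point at $r_0$ to the singularity, such as a natural slice of [3]. That slice is crossed by all the outgoing rays used below.

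³ Here $W=[(1-X)/(1+\lambda)]^2X'(r_0)/X'(r)$. With $\rho=r/R$, it is increasing if $1-X\le2\rho^2e^\rho/(1+\rho)$. This follows from $1-X=\int_0^\rho te^t\,dt\le e^\rho\min(\rho^2/2,\rho)$.

⁴ The limited accessibility of the partners to an infalling observer has been used for a different purpose in [23].
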